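# The large-mass limit of continuum quantum gases at every activity: optimal rates and the first quantum correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bose, Fermi and Boltzmann gases of mass $1/\nu$ with a nonnegative or superstable pair potential. At every activity, and uniformly in the volume, we approximate the pressure by that of a classical gas with an explicit effective pair potential. For $\alpha$-Hölder potentials this gives the large-mass limit at the rate $\nu^{\min(\alpha,d/2)}$, which is optimal. It also proves the Wigner–Kirkwood correction for Lennard-Jones potentials and the Hemmer–Jancovici correction for hard spheres, including at phase transitions. The reduced density matrices converge, along subsequences, to classical Gibbs states. The main tool is a Ruelle-type bound valid for all three statistics.

## 1. Introduction

### 1.1 Setting

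Let $\Lambda=\mathbb R^d/L\mathbb Z^d$ with $L\ge1$, and let $f^L=\sum_{k\in\mathbb Z^d}f(\cdot+Lk)$ denote periodisation. For a pair potential $v$ put $V=v^L$ and $U_V(x)=\sum_{i<j}V(x_i-x_j)$. Fix an activity $z>0$ and set

$$H_n=-\frac\nu2\sum_{i=1}^n\Delta_i+U_V,\qquad w=z(2\pi\nu)^{d/2},$$

$$\Xi^\sigma_\nu=\sum_{n\ge0}w^n\operatorname{Tr}(P_n^\sigma e^{-H_n}),\qquad p^\sigma_{\nu,L}=L^{-d}\log\Xi_\nu^\sigma .$$

Here $P_n^{\pm1}$ is the symmetric or antisymmetric projection, and $P^0_n=1/n!$ gives Boltzmann statistics. Unbounded repulsions and hard cores are defined as limits of $\min(v,M)$. For a pair potential $\Phi$ on $\Lambda$, the classical quantities are

$$\Xi_{\rm cl}(\Phi)=\sum_{n\ge0}\frac{z^n}{n!}\int_{\Lambda^n}e^{-U_\Phi},\qquad p_L(\Phi)=L^{-d}\log\Xi_{\rm cl}(\Phi).$$

This is the scaling of [1], whose parameter is $\zeta=(2\pi)^{d/2}z$.

### 1.2 Previous results

Garouniatis, Saksida and Sohinger [1], following the lattice work [2], proved the following.

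* For stable $\alpha$-Hölder potentials on $\Lambda$, $|\Xi_\nu^\sigma-\Xi_{\rm cl}|\le C\nu^{\alpha/2}e^{CL^d}$.
* The limits $\nu\to0$ and $L\to\infty$ of the pressure commute if $v\ge0$, $|v|+|\nabla v|\le C(1+|x|)^{-d-\varepsilon_0}$, and $z$ is small. No rate is given.
* Under the same conditions, the infinite-volume reduced density matrices tend to $0$ in a local $L^\infty L^1$ seminorm.

Earlier, Baumgartner [3] bounded quantum partition functions by classical ones with effective potentials, with a view to exchanging the two limits. I do not claim the qualitative exchange as new. Ruelle's classical superstability bounds [4] have quantum versions for Boltzmann [5] and Bose [6] statistics.

The first quantum corrections were derived formally by Wigner and Kirkwood [7] for smooth potentials, and by Hemmer and Jancovici [8] for hard spheres. I know of no earlier proof of them in the thermodynamic limit at arbitrary activity.

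### 1.3 New results

**Assumption A.** The function $v:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ is even and Borel. For some $s_0>d$ and $r_0>0$, $|v(x)|\le C|x|^{-s_0}$ when $|x|\ge r_0$. Moreover $v\ge v_0$, where one of the following holds.

* **(N)** $v_0=0$.
* **(S)** $v_0$ is even and continuous, $|v_0|\le C(1+|x|)^{-s_0}$, and $v_0$ is superstable. That is, $U_{v_0}(x_1,\dots,x_n)\ge A\sum_Qn_Q^2-Bn$ with $A>0$, where $n_Q$ counts the points in the unit lattice cube $Q$.

Case (S) holds if $v$ is bounded below and $|x|^dv(x)\to\infty$ as $x\to0$, with $v(0)=+\infty$. Indeed, take $v_0=Kr^{-d}\varphi(x/r)-C(1+|x|)^{-s_0}$ with a bump function $\varphi$, first $K$ large and then $r$ small. This covers the three-dimensional Lennard-Jones potential and hard cores with attractive tails.

Assumption A is in force except in Theorem 2(d). **The activity $z$ is arbitrary.** We take $\nu\le\nu_0$. The positive constants $\nu_0,c,C$ may depend on $d,z,v$, but never on $\nu$ or $L$.

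Let $b$ be a standard Brownian bridge in $\mathbb R^d$ on $[0,1]$. Put $\beta_t=b_t-\int_0^1b$ and $X=\sqrt{2\nu}\,\beta$. Each $X_t$ is centred Gaussian with covariance $(\nu/6)I$. For a path $\omega$ with sup norm $\|\omega\|$, define

$$F_\omega(x)=\exp\Big(-\int_0^1V(x+\omega_t)\,dt\Big),\qquad e^{-V_\nu}=\mathbb EF_X,\qquad \varepsilon^2=\mathbb E\|F_X-e^{-V}\|^2_{L^1(\Lambda)}.$$

Centring loops at their mean is the idea of Feynman and Hibbs [9]. Let $\mathcal N$ be a standard Gaussian vector.

**Theorem 1 (effective classical gas).** For all three statistics,

$$|p^\sigma_{\nu,L}-p_L(V_\nu)|\le C\Big(\varepsilon^2+|\sigma|\,\nu^{d/2}\,\mathbb Ee^{-v(\sqrt\nu\mathcal N)}+e^{-c/\nu}\Big).$$

Also $|p_L(V_\nu)-p_L(V)|\le C\varepsilon$. If $e^{-v}$ is continuous almost everywhere, then $\sup_L\varepsilon\to0$ as $\nu\to0$.

**Theorem 2 (optimal rates).**

(a) Let $v$ be bounded and put $m_q=\mathbb E\|V(\cdot+X_0)-V\|^2_{L^q(\Lambda)}$. Then
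$$c\,m_2-C(m_1+e^{-c/\nu})\le p_L(V)-p^0_{\nu,L}\le C(m_1+m_2+e^{-c/\nu}).$$

(b) Let $0<\alpha\le1$, and suppose $|v(x+h)-v(x)|\le C|h|^\alpha(1+|x|)^{-s_0}$ for $|h|\le1$. Then
$$|p^\sigma_{\nu,L}-p_L(V)|\le C(\nu^\alpha+|\sigma|\nu^{d/2}).$$

(c) For every $z$, both exponents in (b) are optimal.

(d) For any even, stable, $\alpha$-Hölder potential $V$ on $\Lambda$,
$$|\Xi^\sigma_\nu-\Xi_{\rm cl}(V)|\le C\nu^{\min(\alpha,d/2)}e^{CL^d}.$$

The infinite-volume class of [1] satisfies (b) with $\alpha=1$. Part (d) has exactly the finite-volume hypotheses of [1].

**Theorem 3 (first quantum correction).**

(a) Let $V_D$ be the hard-sphere potential of diameter $D$, and let $L\ge4D$. For quantum hard spheres of diameter $D$, in every dimension and for all three statistics,
$$\big|p^\sigma_{\nu,L}-p_L(V_{D+\sqrt{\pi\nu}/2})\big|\le C\nu .$$

(b) Assume (S). Let $v\in C^4(\mathbb R^d\setminus\{0\})$ with $|\nabla^jv|\le C|x|^{-s_0}$ for $|x|\ge1$ and $j\le4$. Suppose that either $v\in C^4(\mathbb R^d)$, or $v$ is *singular*: for some $\kappa,m>0$ and all $0<|x|\le1$,
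$$v\ge c|x|^{-\kappa}-C,\qquad |\nabla^jv|\le C|x|^{-m}\ \ (j\le4),\qquad \Delta v\ge-C.$$
Then
$$\Big|p^\sigma_{\nu,L}-p_L\Big(V+\frac\nu{12}\Delta V\Big)\Big|\le C(\nu^2+|\sigma|\nu^{d/2}).$$
In the singular case, which includes Lennard-Jones, the bound is $C\nu^2$.

For these potentials the classical pressure $p=\lim_Lp_L$ exists [10]. Let $p_\nu^\sigma$ be any limit point of $p^\sigma_{\nu,L}$ as $L\to\infty$. For hard spheres, $p(z,D)=D^{-d}p(zD^d,1)$ and $p$ is convex in $\log z$. So (a) gives

$$p^\sigma_\nu=p-\frac{d\sqrt{\pi\nu}}{2D}\,\big(p-z\,\partial_z^+p\big)+o(\sqrt\nu).$$

At a density jump, the denser phase therefore determines the correction.

In (b), $t\mapsto p(v+t\Delta v)$ is convex, and it is Lipschitz for small $t\ge0$ by (8) below. If $d\ge3$, or $\sigma=0$, or $v$ is singular, we obtain

$$p^\sigma_\nu=p(v)+\frac\nu{12}\,\partial_t^+p(v+t\Delta v)\big|_{t=0}+o(\nu).$$

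This is the Wigner–Kirkwood term $-\frac\nu{24}\int\rho_2(0,x)\Delta v(x)\,dx$, written in a form that remains valid at phase coexistence.

**Theorem 4 (states).** The kernels $\Gamma_n$ of the reduced density matrices satisfy
$$\|\Gamma_n\|_\infty\le n!\,C^n,\qquad \|\Gamma_n\|_{L^\infty L^1}\le n!\,(C\nu^{d/2})^n.$$
Suppose $e^{-v}$ is continuous almost everywhere. Then every sequence $(\nu,L)\to(0,\infty)$ has a subsequence along which
$$\Gamma_n(y,y+\sqrt\nu\,u)\to\rho_n(y)\,e^{-|u|^2/2}$$
for all $n$, almost all $y\in\mathbb R^{dn}$ and all $u\in\mathbb R^{dn}$. Here $\rho_n$ are the correlation functions of a translation-invariant classical Gibbs measure for $(v,z)$.

The volume-uniform results are not claimed for potentials that are merely stable.

## 2. Weighted stability

Fix $s\in(d,s_0)$ and put $\psi=(1+|x|)^{-s}$, $\Psi=\psi^L$. Then $\|\Psi\|_\infty+\|\Psi\|_1\le C$ and $\Psi(x+h)\le(1+|h|)^s\Psi(x)$.

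In case (N), put $W=0$. In case (S), since $U_\psi\le C\sum n_Q^2$, we can choose $a>0$ so that $v_0-2a\psi$ is stable. We then put $W=(v_0-a\psi)^L$.

The periodisation $W-a\Psi$ is stable uniformly in $L$. To see this, apply stability in $\mathbb R^d$ to a large block of periodic copies of a configuration and divide by the number of copies. A point interacts with its own copies with bounded energy. In both cases, after enlarging $B$,

$$V\ge W,\qquad |W|\le C\Psi,\qquad U_W(x_1,\dots,x_n)\ge-Bn.$$

Given centres $y_1,\dots,y_k\in\Lambda$, possibly repeated, and $R\ge1$, define

$$S(x)=\sum_{j=1}^k\sum_{l\in\mathbb Z^d}\psi\Big(\frac{x-y_j+Ll}R\Big),\qquad \theta=1-(1-S)_+^2 .$$

Then $0<\theta\le1$, $\theta(y_j)=1$, $\min(1,S)\le\theta\le2S$, and $S\ge\sum_j\Psi(\cdot-y_j)$. We claim that

$$|\nabla\theta|\le\frac sR\,\theta,\qquad \int_\Lambda|\theta(x')-\theta(x)|\,\Psi(x-x')\,dx'\le\delta_R\,\theta(x),\tag{1}$$

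where $\delta_R\to0$ as $R\to\infty$, independently of $L$ and the centres.

Consider first the function $\psi(\cdot/R)$ on $\mathbb R^d$. The gradient bound is clear. In $\int|\psi(\frac{x+h}R)-\psi(\frac xR)|\psi(h)\,dh$, the region $|h|\le R$ contributes at most
$$C\psi(x/R)\int_{|h|\le R}\frac{|h|}R\,\psi(h)\,dh.$$
For $|h|>R$ we have $\psi(h)\le(2/R)^s\psi(h/R)$. Since $\psi*\psi\le C\psi$, this region contributes at most $CR^{d-s}\psi(x/R)$. Summation gives (1) with $S$ in place of $\theta$. Finally, $\theta$ is a concave nondecreasing function of $S$ vanishing at $0$. Hence $|\theta(x')-\theta(x)|/\theta(x)\le|S(x')-S(x)|/S(x)$, which proves (1).

**Lemma 5.** In case (S), $R$ can be fixed so that the following holds. For every $K\ge0$, all centres, and all $x_1,\dots,x_n\in\Lambda$, with $\theta_i=\theta(x_i)$,

$$\sum_{i<j}\big[1-(1-\theta_i)(1-\theta_j)\big]W(x_i-x_j)\ge\sum_i\theta_i(K-\log\theta_i)-C_Kk.$$

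*Proof.* Call the bracket $c_{ij}$. Put $t_i=1-(1-\theta_i)^2$ and $t_{ij}=\min(t_i,t_j)$. Then
$$0\le c_{ij}-t_{ij}\le|\theta_i-\theta_j|,\qquad c_{ij}\ge\max(\theta_i,\theta_j).$$
Apply stability of $W-a\Psi$ to $\{x_i:t_i>t\}$ and integrate over $t\in[0,1]$. This gives $\sum_{i<j}t_{ij}(W-a\Psi)(x_i-x_j)\ge-2B\sum\theta_i$. Writing $\Psi_{ij}=\Psi(x_i-x_j)$, we get

$$\sum_{i<j}c_{ij}W(x_i-x_j)\ge\frac a2\sum_{i,j}\theta_i\Psi_{ij}-C\sum_{i,j}|\theta_i-\theta_j|\Psi_{ij}-C\sum_i\theta_i.\tag{2}$$

Let $\phi$ be the normalised indicator of the ball of radius $1/4$, and let $N(x)=\sum_i\phi(x-x_i)$. By (1), the first sum on the right of (2) is at least $c\int\theta N^2$. The second is at most $C\iint\mathcal K(x,x')N(x)N(x')$, where

$$\mathcal K(x,x')=\Psi(x-x')\Big(|\theta(x)-\theta(x')|+\frac{\theta(x)+\theta(x')}R\Big).$$

These constants do not depend on $R$. The kernel $\mathcal K$ is symmetric, so $2N(x)N(x')\le N(x)^2+N(x')^2$ and (1) bound the double integral by $C(\delta_R+R^{-1})\int\theta N^2$. Fix $R$ large. Then (2) is at least $c\int\theta N^2-C\sum\theta_i$.

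By (1) and Young's inequality,
$$\sum_i\theta_i(K+C-\log\theta_i)\le C_K\int\theta(1-\log\theta)N\le c\int\theta N^2+C_K'\int\theta(1-\log\theta)^2 .$$
Choose $q\in(d/s,1)$. The last integral is at most $C\int S^q\le Ck$, by subadditivity of $t\mapsto t^q$. ∎

In case (N) we take $R=1$.

## 3. Comparison of classical gases

Consider marked points $\mathbf x=(x,\omega)$ with reference measure $\lambda=z'\,dx\otimes Q$, where $z'\le z$ and $Q$ is a probability measure. Call a symmetric kernel $G$ *admissible* if $0\le G(\mathbf x,\mathbf x')\le e^{-W(x-x')}$. Put

$$\Xi_G[f]=\sum_n\frac1{n!}\int\prod_if(\mathbf x_i)\prod_{i<j}G(\mathbf x_i,\mathbf x_j)\,d\lambda^n,\qquad \Xi_G=\Xi_G[1].$$

**Lemma 6.** For admissible $G$ and $K\ge 0$, $\ \Xi_G[1+K\theta]\le e^{C_Kk}\,\Xi_G[1-\theta]$.

*Proof.* In case (N), expand $1+K\theta=(1-\theta)+(K+1)\theta$. Bound by $1$ every factor $G$ that involves a point of the second kind, and use $\int\theta\le Ck$.

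In case (S), we may assume $G>0$ by approximation. Put $\Phi_{ij}=-\log G(\mathbf x_i,\mathbf x_j)\ge W(x_i-x_j)$. Lemma 5 and then Jensen's inequality give

$$\begin{aligned}\prod_i(1+K\theta_i)\,e^{-\sum_{i<j}\Phi_{ij}}&\le e^{C_Kk}\,e^{-\sum_{i<j}(1-\theta_i)(1-\theta_j)\Phi_{ij}}\\&\le e^{C_Kk}\sum_{I\subset\{1,\dots,n\}}\ \prod_{i\notin I}\theta_i\prod_{i\in I}(1-\theta_i)\prod_{\substack{i<j\\ i,j\in I}}e^{-\Phi_{ij}}.\end{aligned}$$

Integrating and summing over $n$, the right side becomes $e^{C_Kk}e^{z'\int\theta}\,\Xi_G[1-\theta]$. ∎

Call $f$ *local* if $0\le f\le e^{-W(\cdot-y_1)-W(\cdot-y_2)}$ for some $y_1,y_2$. For local $f,f'$,

$$\Xi_G[f]\le C\,\Xi_G,\qquad |\Xi_G[f]-\Xi_G[f']|\le C\,\Xi_G\,\|f-f'\|_{L^1(\lambda)}.\tag{3}$$

The first bound holds because $f\le1+K\theta$ with two centres. For the second, put $f_t=f+t(f'-f)$. Then
$$\partial_t\Xi_G[f_t]=\int(f'-f)(\mathbf x)\,\Xi_G[f_t\,G(\mathbf x,\cdot)]\,\lambda(d\mathbf x),$$
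and $f_t\,G(\mathbf x,\cdot)\le1+K\theta$ with five centres. In the same way,

$$0\le\partial_{z'}\log\Xi_G\le CL^d.\tag{4}$$

For admissible $G_0,G_1$, put $G_t=(1-t)G_0+tG_1$ and

$$Y_t(\mathbf x_1,\mathbf x_2)=\Xi_{G_t}\big[G_t(\mathbf x_1,\cdot)\,G_t(\mathbf x_2,\cdot)\big]\big/\,\Xi_{G_t}.\tag{5}$$

Differentiation in $t$ gives

$$\log\Xi_{G_1}-\log\Xi_{G_0}=\frac12\int_0^1dt\iint(G_1-G_0)\,Y_t\,d\lambda^2.\tag{6}$$

Now take unmarked kernels $G_i=e^{-\Phi_i(x-x')}$ with $\Phi_i\ge W$, and $z'=z$. With $\bar Y(x)=\int_0^1Y_t(x,0)\,dt$, (6) reads

$$p_L(\Phi_1)-p_L(\Phi_0)=\frac{z^2}2\int_\Lambda(G_1-G_0)\,\bar Y.\tag{7}$$

By (3), $0\le\bar Y\le C$, and

$$|p_L(\Phi_1)-p_L(\Phi_0)|\le C\|G_1-G_0\|_1,\tag{8}$$

$$|\bar Y(x+h)-\bar Y(x)|\le C\big(\|G_0(\cdot+h)-G_0\|_1+\|G_1-G_0\|_1\big).\tag{9}$$

Finally,

$$\bar Y\ge c\quad\text{if }G_0,G_1\ge1-C_1\Psi.\tag{10}$$

To prove (10), take $x$ and $0$ as centres, each repeated $\lceil C_1\rceil$ times. The product in (5) is then at least $(1-S)_+\ge1-\theta$, and Lemma 6 with $K=0$ applies.

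## 4. A Ruelle bound for all three statistics

A *strand* is a continuous path $[0,1]\to\Lambda$. For a finite family $\gamma$ of strands, put $\mathcal U_\Phi(\gamma)=\int_0^1U_\Phi(\gamma(t))\,dt$. Let $g_t$ be the kernel of $e^{t\Delta/2}$ on $\Lambda$. For $k\ge1$,
$$g_{k\nu}\le g_\nu(0)\le C\nu^{-d/2}.$$

Let $\mathbb W^k_{x,y}$ be the Wiener measure with generator $\nu\Delta/2$ on paths of duration $k$ from $x$ to $y$. Its mass is $g_{k\nu}(x-y)$. We regard such a path as $k$ strands, and put $\mathbb W^k=\int\mathbb W^k_{x,x}\,dx$. For $\tau\in[0,1]$ define

$$\mathbb L_\tau=w\mathbb W^1+\sum_{k\ge2}\frac{\sigma^{k-1}(\tau w)^k}{k}\,\mathbb W^k,\qquad Z_\tau(\gamma)=\sum_n\frac1{n!}\int e^{-\mathcal U_V(\gamma,\ell_1,\dots,\ell_n)}\,d\mathbb L_\tau^n ,$$

and $Z_\tau=Z_\tau(\emptyset)$. We assume $we^B\le1/2$, so these series converge absolutely by stability.

Ginibre's loop representation ([11]; see also [1]) states that $Z_1=\Xi^\sigma_\nu$ and $Z_0=\Xi^0_\nu$. It is the Feynman–Kac formula with permutations decomposed into cycles. For $\sigma=\pm1$, the same computation gives

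$$Z_\tau=\sum_{m,n}(\tau w)^m\frac{((1-\tau)w)^n}{n!}\operatorname{Tr}_{\mathfrak H_{m,n}}e^{-H_{m+n}},\qquad \mathfrak H_{m,n}=P^\sigma_mL^2(\Lambda^m)\otimes L^2(\Lambda^n).\tag{11}$$

Thus $Z_\tau$ describes a mixture of bosons or fermions with Boltzmann particles. In particular $Z_\tau\ge1$, even though $\mathbb L_\tau$ is signed for fermions.

**Proposition 7.** There is $\xi$, independent of $\nu,L,\tau,\sigma$, such that for every family $\gamma$ of $k$ strands,
$$|Z_\tau(\gamma)|\le\xi^k\,e^{-\mathcal U_{V-W}(\gamma)}\,Z_\tau\le\xi^kZ_\tau.$$

*Proof.* The case $\sigma=0$ is contained in the case $\tau=0$. The constant will depend on $v$ only through $W$, so by truncation and dominated convergence we may assume $v$ bounded.

*Step 1: constant strands $y=(y_1,\dots,y_k)$.* Here $Z_\tau(y)$ is given by (11) with the Hamiltonian $H(y)=-\frac\nu2\sum\Delta_i+U_V(x,y)$. In case (N), $H(y)\ge H+U_V(y)$, which proves the claim.

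In case (S), use the $y_j$ as centres, and put $\chi_1=(1-S)_+$, $\chi_2=\sqrt\theta$. Then $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_1|^2+|\nabla\chi_2|^2\le2s^2\theta$. The map $f\mapsto(\chi_1f,\chi_2f)$ is an isometry from $L^2(\Lambda)$ to $L^2(\Lambda\times\{1,2\})$. Its tensor power $\mathcal J$ commutes with permutations and preserves $H^1$. This is the usual localisation in Fock space [12].

On the enlarged space, let $\widetilde H$ be the following Hamiltonian. All particles have kinetic energy $-\nu\Delta/2$. Those with label 1 interact with each other through $V$. Those with label 2 feel only the external potential $-\log\theta$. The IMS localisation formula gives, as quadratic forms,

$$\mathcal J^*\widetilde H\mathcal J\le-\frac\nu2\sum_i\Delta_i+\sum_{i<j}(1-\theta_i)(1-\theta_j)V(x_i-x_j)+\sum_i\theta_i(s^2-\log\theta_i).$$

Apply Lemma 5 to the joint configuration $(x,y)$, recalling that $\theta(y_j)=1$. Use $V\ge W$ for all pairs except those inside $y$. This yields

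$$H(y)\ge\mathcal J^*\widetilde H\mathcal J+U_{V-W}(y)-Ck.$$

By the min–max principle, $\operatorname{Tr}e^{-\mathcal J^*\widetilde H\mathcal J}\le\operatorname{Tr}e^{-\widetilde H}$ in each sector $(m,n)$.

The sum (11) for $\widetilde H$ factorises over the two labels. For the Boltzmann particles this is the binomial theorem. For the others, the Fock space over a direct sum is the tensor product of the Fock spaces. The sum therefore equals $Z_\tau Z_{\rm id}$, where $Z_{\rm id}$ belongs to the ideal mixture with one-body operator $\mathfrak h=-\frac\nu2\Delta-\log\theta\ge0$. Since $w\le1/2$, the Golden–Thompson inequality gives

$$\log Z_{\rm id}\le2w\operatorname{Tr}e^{-\mathfrak h}\le2w\,g_\nu(0)\int\theta\le Ck.$$

This proves the claim for constant strands.

*Step 2: general strands.* Put $Z^\circ(\gamma)=e^{\mathcal U_V(\gamma)}Z_\tau(\gamma)$ and $H^\circ(y)=H(y)-U_V(y)$. Step 1 says that $Z^\circ(y)\le\xi^ke^{U_W(y)}Z_\tau$.

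The definition of $Z^\circ$ makes sense for step functions. If $\gamma$ takes the values $y^1,\dots,y^M$ on consecutive intervals of length $1/M$, then $Z^\circ(\gamma)$ is (11) with $e^{-H}$ replaced by $\prod_le^{-H^\circ(y^l)/M}$. Hölder's inequality for Schatten norms, a device used for Green's functions in [13], and then for the sum over sectors, gives

$$|Z^\circ(\gamma)|\le\prod_lZ^\circ(y^l)^{1/M}\le\xi^ke^{\mathcal U_W(\gamma)}Z_\tau .$$

Approximate a continuous $\gamma$ uniformly by step functions. The right side converges because $W$ is continuous. Under each $\mathbb W^j$, the position of a strand at a fixed time is uniformly distributed, and translations are continuous in $L^1$. So the interaction with each loop converges in measure, and the left side converges by dominated convergence. ∎

## 5. Proof of Theorem 1

### Bounds on $F_\omega$

Define $F^v_\omega$ on $\mathbb R^d$ with $v$ in place of $V$. Then $F_\omega=\prod_lF^v_\omega(\cdot+Ll)$, and all partial products are bounded by $C$. Telescoping gives

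$$\|F_\omega-e^{-V}\|_1\le C\|F^v_\omega-e^{-v}\|_{L^1(\mathbb R^d)},\qquad \|F_\omega-1\|_1\le C(1+\|\omega\|)^d.\tag{12}$$

For the second bound, split $\mathbb R^d$ at $|x|=r_0+\|\omega\|$. If $e^{-v}$ is continuous almost everywhere, dominated convergence in $x$ and then in $\beta$ gives $\sup_L\varepsilon\to0$.

Next, there is $r>0$ such that

$$F_\omega\le e^{-W}\ \text{ for }\|\omega\|\le2r,\qquad\text{and}\qquad V_\nu\ge W.\tag{13}$$

This is trivial in case (N). In case (S), put
$$\mu(t)=\sup_{x,\,|h|\le t}\frac{|v_0(x+h)-v_0(x)|}{\psi(x)}.$$
Then $\mu(t)\le C(1+t)^s$, and $\mu(t)\to0$ as $t\to0$ because $v_0$ is continuous and $s<s_0$. As $v_0^L$ is bounded, $F_\omega\le e^{-v_0^L}\big(1+C\mu(\|\omega\|)\Psi\big)$. Choose $r$ and $\nu_0$ so that $C\mu(2r)\le a$ and $C\,\mathbb E\mu(\|X\|)\le a$. This proves (13).

By (8) and (13), $|p_L(V_\nu)-p_L(V)|\le C\varepsilon$. The main estimate takes three steps.

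### Step 1: removing the statistics

We have
$$\partial_\tau Z_\tau=\sum_{k\ge2}(\sigma\tau)^{k-1}w^k\int Z_\tau(\gamma)\,\mathbb W^k(d\gamma).$$
Apply Proposition 7. In $\mathcal U_{V-W}$ keep only the interaction of the first two strands, and use Jensen's inequality in time. For small $\nu$,

$$|\partial_\tau\log Z_\tau|\le L^d\sum_{k\ge2}(w\xi)^k\int_\Lambda g_{(k-1)\nu}\,g_\nu\,e^{-(V-W)}\le CL^d\nu^{d/2}\int_\Lambda g_\nu\,e^{-V}.$$

Since $V(x)\ge v(x)-C$ for all $x\in\mathbb R^d$, integration in $\tau$ gives

$$|p^\sigma_{\nu,L}-p^0_{\nu,L}|\le C|\sigma|\,\nu^{d/2}\,\mathbb Ee^{-v(\sqrt\nu\mathcal N)}.\tag{14}$$

### Step 2: removing large loops

Parametrise a contractible loop by its mean $x$. The contractible part of $\mathbb L_0$ is then the image of $z\,dx\otimes\mathbb P$ under $(x,\beta)\mapsto x+\sqrt\nu\beta$. The remaining part has mass $zL^d\sum_{l\ne0}e^{-L^2|l|^2/2\nu}$.

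Call a loop *small* if it is contractible and $\|\sqrt\nu\beta\|\le r$, and *large* otherwise. The large loops have total mass $\mathfrak m\le CL^de^{-c/\nu}$. Let $Z_{\rm sm}\le Z_0$ be the partition function of the small loops.

Let $\langle\cdot\rangle$ be the expectation in the loop gas with partition function $Z_0$, which is a positive measure. Let $E$ be the total energy of the pairs containing at least one large loop. Then

$$e^{\mathfrak m}Z_{\rm sm}/Z_0\ge\langle e^E\rangle\ge e^{-\langle E_-\rangle}.$$

By Proposition 7, the two-loop correlation function with respect to $\mathbb L_0^2$ is at most $\xi^2$. Hence $\langle E_-\rangle\le\xi^2\,\mathfrak m\,wg_\nu(0)\|V_-\|_1\le C\mathfrak m$, and

$$0\le\log Z_0-\log Z_{\rm sm}\le CL^de^{-c/\nu}.\tag{15}$$

### Step 3: averaging over loop shapes

Put $q=\mathbb P(\|\sqrt\nu\beta\|\le r)\ge1-Ce^{-c/\nu}$. Let $Q$ be the law of $\sqrt\nu\beta$ conditioned on this event, and take $z'=qz$ in Section 3. Define

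$$G_1(\mathbf x,\mathbf x')=F_{\omega-\omega'}(x-x'),\qquad \widetilde F=\iint F_{\omega-\omega'}\,dQ\,dQ,\qquad G_0(\mathbf x,\mathbf x')=\widetilde F(x-x').$$

Both kernels are admissible by (13), and $Z_{\rm sm}=\Xi_{G_1}$. Put
$$\mathcal D(\omega,\omega')=\|F_{\omega-\omega'}-\widetilde F\|_1,\qquad \mathcal D(\omega)=\int\mathcal D(\omega,\omega')\,Q(d\omega').$$
The difference of two independent copies of $\sqrt\nu\beta$ has the law of $X$. Therefore $\iint\mathcal D^2\,dQ\,dQ\le4q^{-2}\varepsilon^2$.

Compare $Y_t$ from (5) with
$$Y_t^\circ=\Xi_{G_t}\big[G_0(\mathbf x_1,\cdot)\,G_0(\mathbf x_2,\cdot)\big]\big/\,\Xi_{G_t}.$$
This does not depend on $\omega_1,\omega_2$, so $\iint(G_1-G_0)Y_t^\circ\,d\lambda^2=0$. By (3), $|Y_t-Y^\circ_t|\le C(\mathcal D(\omega_1)+\mathcal D(\omega_2))$. Thus (6) gives

$$|\log\Xi_{G_1}-\log\Xi_{G_0}|\le CL^d\int\mathcal D(\omega)^2\,Q(d\omega)\le CL^d\varepsilon^2.\tag{16}$$

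Now $\Xi_{G_0}$ is an unmarked classical partition function with activity $qz$ and pair factor $\widetilde F$. For independent unconditioned shapes $\omega,\omega'$,

$$\widetilde F-e^{-V_\nu}=\mathbb E\Big[\big(q^{-2}\mathbf 1_{\|\omega\|,\|\omega'\|\le r}-1\big)\big(F_{\omega-\omega'}-e^{-V}\big)\Big].$$

By Cauchy–Schwarz and (12), its $L^1$ norm is at most $Ce^{-c/\nu}$. Then (4) and (8) give $|L^{-d}\log\Xi_{G_0}-p_L(V_\nu)|\le Ce^{-c/\nu}$. Together with (14)–(16), this proves Theorem 1. ∎

## 6. Proof of Theorem 2

**(a)** Since $V$ is bounded, $|F_X-e^{-V}|\le C\int_0^1|V(\cdot+X_t)-V|\,dt$. Hence $\varepsilon^2\le Cm_1$.

Apply (7) with $G_0=e^{-V}$ and $G_1=e^{-V_\nu}$. Write $\delta f=f(\cdot+X_0)-f$. Then

$$G_1-G_0=\mathbb E\,\delta G_0-J,\qquad J(x)=\mathbb E\Big[\int_0^1e^{-V(x+X_t)}dt-F_X(x)\Big]\ge0.$$

By the symmetry of $X_0$ and (9),

$$\Big|\int(\mathbb E\,\delta G_0)\,\bar Y\Big|=\frac12\Big|\mathbb E\int\delta G_0\,\delta\bar Y\Big|\le C\,\mathbb E\big[\|\delta V\|_1(\|\delta V\|_1+\varepsilon)\big]\le Cm_1 .$$

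Both $G_i$ are at least $1-C\Psi$, so $\int J\bar Y\asymp\int J$ by (10). On a bounded interval, the gap in Jensen's inequality for the exponential is comparable to the variance. Plancherel's theorem therefore gives

$$\int J\asymp\iint_{[0,1]^2}\mathbb E\|V(\cdot+X_t-X_{t'})-V\|_2^2\,dt\,dt'\asymp L^{-d}\sum_{k\in\frac{2\pi}L\mathbb Z^d}|\widehat V(k)|^2\min(1,\nu|k|^2)\asymp m_2 .$$

Here we used that $X_t-X_{t'}$ has covariance $2\nu u(1-u)I$, where $u=|t-t'|$. Theorem 1 now gives (a). The constants depend on $v$ only through the data in Assumption A and a bound on $\|v\|_\infty$.

**(b)** The hypothesis gives $\|V(\cdot+h)-V\|_q\le C|h|^\alpha$ for $q=1,2$ and all $h$. So $m_1,m_2\le C\nu^\alpha$. Use (a) and (14).

**(c)** For $v=0$ and $\sigma=\pm1$, $\log Z_1$ is the total mass of $\mathbb L_1$. Hence
$$p^\sigma_{\nu,L}=z+\tfrac\sigma2z^2(\pi\nu)^{d/2}+O(\nu^d),$$
so the exponent $d/2$ is optimal.

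Next let $0\le v\le1$ be supported in a ball $\mathcal B$ about $0$ of radius at most $1$, and let $L\ge4$. The constants in (a) are uniform over such $v$. By Cauchy–Schwarz, $m_1\le2|\mathcal B|\,m_2$. If $\mathcal B$ is small enough, depending on $z$, then
$$p_L(V)-p^0_{\nu,L}\ge c\,m_2-Ce^{-c/\nu}.$$
Up to an error $O(e^{-c/\nu})$, $m_2$ is comparable to $\int|\hat v(k)|^2\min(1,\nu|k|^2)\,dk$.

Take a small, nonzero, even $\varphi\ge0$ in $C_c^\infty(\mathcal B)$. For $\alpha=1$, the choice $v=\varphi$ gives $m_2\ge c\nu$. For $\alpha<1$, take the $\alpha$-Hölder function
$$v(x)=\varphi(x)\sum_{j\ge1}2^{-j\alpha}(1+\cos2^jx_1).$$
For $|k-2^je_1|\le1$ we have $\hat v(k)=\frac122^{-j\alpha}\hat\varphi(k-2^je_1)+O(2^{-j})$. Choosing $2^j\asymp\nu^{-1/2}$ gives $m_2\ge c\nu^\alpha$.

In both cases $p_L(V)-p^0_{\nu,L}\ge c\nu^\alpha$. By (14), the same holds for bosons and fermions when $\alpha<d/2$.

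**(d)** Only the loop representation and stability are needed. Remove from $\mathbb L_1$ all loops with $k\ge2$ and all non-contractible loops. Weighted by $e^{Bk}$, the removed part has total variation $\mathfrak m\le C\nu^{d/2}L^d$. So $Z_1$ changes by at most $\exp(ze^BL^d)(e^{\mathfrak m}-1)\le C\nu^{d/2}e^{CL^d}$.

Let $\omega$ consist of $n$ independent copies of $\sqrt\nu\beta$. The remaining partition function and $\Xi_{\rm cl}(V)$ are, respectively,

$$\sum_n\frac{z^n}{n!}\int\mathbb E\,e^{-\int_0^1U_V(x+\omega_t)dt}\,dx\qquad\text{and}\qquad\sum_n\frac{z^n}{n!}\int\mathbb E\int_0^1e^{-U_V(x+\omega_t)}dt\,dx.$$

The second formula uses translation invariance of $dx$. By Taylor's formula, the integrands differ by at most
$$\tfrac12e^{Bn}\,\mathbb E\int_0^1|U_V(x+\omega_t)-U_V(x)|^2dt\le Ce^{Bn}n^4\nu^\alpha.$$
Summing over $n$ proves (d). ∎

## 7. Proof of Theorem 3

**(a)** Here (N) holds, and $F_\omega$ differs from $e^{-V}$ only within distance $\|\omega\|$ of the sphere $|x|=D$. So $\varepsilon^2\le C\nu$. Also $\mathbb Ee^{-v(\sqrt\nu\mathcal N)}\le Ce^{-c/\nu}$.

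By Theorem 1 it remains to compare $G_1=e^{-V_\nu}$ with $G_0=\mathbf 1_{|x|\ge D+\delta}$, where $\delta=\sqrt{\pi\nu}/2$. We use (7). By (9),
$$|\bar Y(x+h)-\bar Y(x)|\le C(|h|+\sqrt\nu).$$

By (12), the event $\|X\|>D/4$ contributes $O(e^{-c/\nu})$. Outside this event, let $e$ be a unit vector, and let $\varrho\ge0$ be such that $\varrho e$ lies in the fundamental cube. Then $F_X(\varrho e)=\mathbf 1_{\varrho\ge\varrho_*(e)}$, where

$$\varrho_*(e)=\max_t\Big(\sqrt{D^2-|X_t^\perp|^2}-X_t\cdot e\Big)=D+\max_t(-X_t\cdot e)+O(\|X\|^2)$$

and $X_t^\perp$ is the component orthogonal to $e$. In polar coordinates,

$$\begin{aligned}\int(F_X-G_0)\bar Y&=\int_{S^{d-1}}\int_{\varrho_*(e)}^{D+\delta}\varrho^{d-1}\bar Y(\varrho e)\,d\varrho\,de\\&=D^{d-1}\int_{S^{d-1}}\bar Y(De)\Big(\delta-\max_t(-X_t\cdot e)\Big)de+O(\nu+\|X\|^2).\end{aligned}$$

A one-dimensional bridge satisfies $\mathbb P(\max b>u)=e^{-2u^2}$ and $\mathbb E\int_0^1b=0$. Therefore
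$$\mathbb E\max_t(-X_t\cdot e)=\sqrt{2\nu}\,\sqrt{\pi/8}=\delta.$$
The leading term has mean zero, so $\int(G_1-G_0)\bar Y=O(\nu)$.

**(b)** Since $\Delta v\ge-C\psi$, we have $V+t\Delta V\ge W$ for small $t\ge0$. In the singular case, $\mathbb Ee^{-v(\sqrt\nu\mathcal N)}$ vanishes faster than any power of $\nu$. By Theorem 1 and (8), it suffices to show

$$\varepsilon\le C\nu,\qquad \big\|\mathbb EF_X-e^{-V-\nu\Delta V/12}\big\|_1\le C\nu^2.\tag{17}$$

By (12), we may restrict to the event $\mathcal E=\{\|X\|\le\nu^{1/3}\}$, with an error smaller than any power of $\nu$.

In the singular case put $\eta=\min(\frac13,\frac2{3m})$, and let $|x|$ be the distance to $0$ in $\Lambda$. On $\mathcal E$, for $|x|\le2\nu^\eta$, each of $F_X$, $e^{-V}$ and $e^{-V-\nu\Delta V/12}$ is at most $C\exp(-c\nu^{-\eta\kappa})$. We may therefore discard this region.

Put $M=\Psi+|x|^{-m}\mathbf 1_{|x|\le1}$ in the singular case, and $M=\Psi$ otherwise. For the remaining $x$, we have $M(x)\nu^{2/3}\le C$ and $|\nabla^jV(x+h)|\le CM(x)$ for $|h|\le\nu^{1/3}$, $j\le4$. Moreover $\int e^{-V}(M+M^2)\le C$.

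Because $\int_0^1X_t\,dt=0$, the linear term in Taylor's formula vanishes:

$$\int_0^1V(x+X_t)\,dt=V(x)+T_2+T_3+O(M\|X\|^4),\qquad T_j=\frac1{j!}\int_0^1\nabla^jV(x)[X_t^{\otimes j}]\,dt.$$

On $\mathcal E$ it follows that $|F_X-e^{-V}|\le Ce^{-V}M\|X\|^2$, which gives $\varepsilon\le C\nu$. It also follows that

$$F_X=e^{-V}\Big(1-T_2-T_3+O\big((M+M^2)\|X\|^4\big)\Big).$$

By symmetry $\mathbb E[T_3;\mathcal E]=0$, while $\mathbb E[T_2;\mathcal E]=\frac\nu{12}\Delta V+O(M\nu^2)$. Finally, $e^{-\nu\Delta V/12}=1-\frac\nu{12}\Delta V+O(M^2\nu^2)$. Integration over $x$ proves (17). ∎

## 8. Proof of Theorem 4

Put $\rho(\gamma)=Z_1(\gamma)/Z_1$. Ginibre's representation of the kernels [11, 1] is

$$\Gamma_n(y,y')=\sum_{\pi\in S_n}\sigma^{|\pi|}\sum_{k_1,\dots,k_n\ge1}\int\rho(\gamma)\prod_{i=1}^n\sigma^{k_i-1}w^{k_i}\,\mathbb W^{k_i}_{y_i,y'_{\pi(i)}}(d\gamma_i).\tag{18}$$

Here $|\pi|$ is $n$ minus the number of cycles, and $0^0=1$. Proposition 7 gives
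$$|\Gamma_n(y,y')|\le\sum_\pi\prod_i\sum_{k\ge1}(w\xi)^kg_{k\nu}(y_i-y'_{\pi(i)}),$$
which implies both norm bounds.

For the limit, let $\mathcal I(\gamma,\gamma')$ be the interaction between two families of strands, and put $f_\gamma(\ell)=e^{-\mathcal I(\gamma,\ell)}-1$. Expanding $\prod_i(1+f_\gamma(\ell_i))$ gives

$$\rho(\gamma,\gamma')=e^{-\mathcal U_V(\gamma)-\mathcal I(\gamma,\gamma')}\sum_{m\ge0}\frac1{m!}\int\prod_{i=1}^mf_\gamma(\ell_i)\ \rho(\gamma',\ell_1,\dots,\ell_m)\,d\mathbb L_1^m.\tag{19}$$

The rearrangement is absolutely convergent once $\nu$ is small in terms of the number of strands of $\gamma$.

Identify $\Lambda$ with the centred cube. Along the given sequence, let $\gamma$ consist of $n$ strands converging uniformly to constants $y\in\mathbb R^{dn}$. If the loop $\ell$ has strands $\ell^1,\dots,\ell^k$, telescoping and (12) give

$$\int_\Lambda|f_\gamma(\ell+x)|\,dx\le C_n^k\sum_{i=1}^k(1+\operatorname{diam}\ell^i)^d,$$

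where diameters refer to lifts to $\mathbb R^d$. We use this for three classes of loops.

* For $k\ge2$, bound the kernel of the other $k-1$ strands by $g_\nu(0)$. This gives $\int|f_\gamma|\,d\mathbb W^k\le C_n^k\nu^{-d/2}$. These loops contribute $O(\nu^{d/2})$ to $\int|f_\gamma|\,\xi^k\,d|\mathbb L_1|$.
* Non-contractible loops with $k=1$ contribute $O(e^{-c/\nu})$.
* For the remaining loops, dominated convergence gives
$$\mathbf 1_\Lambda(x)f_\gamma(x+\sqrt\nu\beta)\to f_y(x):=\prod_ie^{-v(x-y_i)}-1\quad\text{in }L^1(dx\otimes\mathbb P).$$

In particular, for a fixed number of strands in $\gamma$ and $\gamma'$, the $m$-th term of (19) is $O(C_n^m/m!)$.

The functions $x\mapsto\mathbb E\rho(x_1+\sqrt\nu\beta^1,\dots,x_m+\sqrt\nu\beta^m)$, with independent $\beta^i$, are bounded by $\xi^m$. Choose a subsequence along which they converge weak-$*$ in $L^\infty$ for every $m$.

Call $y$ *good* if its points are distinct and their differences are continuity points of $e^{-v}$. Almost every $y$ is good. For good $y$, (19) with $\gamma'=\emptyset$ shows that $z^n\rho(\gamma)$ converges to a limit $\rho_n(y)$ that does not depend on the approximating strands. Moreover $|\rho_n|\le(z\xi)^n$.

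Now take $y'=y+\sqrt\nu u$ in (18). Terms with some $k_i\ge2$ are $O(\nu^{d/2})$. The other terms with $\pi\ne\mathrm{id}$ tend to zero because the $y_i$ are distinct. Since $wg_\nu(\sqrt\nu u_i)\to ze^{-|u_i|^2/2}$, the remaining term tends to $\rho_n(y)e^{-|u|^2/2}$.

The diagonals $\Gamma_n(y,y)$ are the correlation functions of the particle positions. They are uniformly bounded for each $n$ and converge almost everywhere. So these point processes are tight, and any limit point is translation invariant with correlation functions $\rho_n$.

Passing to the limit in (19), with a single strand $\gamma\to y_0$ and with $\gamma'\to y$, gives the Kirkwood–Salsburg equations

$$\rho_{n+1}(y_0,y)=z\,e^{-\sum_iv(y_0-y_i)}\sum_{m\ge0}\frac1{m!}\int\prod_{i=1}^mf_{y_0}(x_i)\,\rho_{n+m}(y,x)\,dx,\qquad\rho_0=1.$$

Multiply by $\prod_ih(y_i)/n!$, where $-1\le h\le0$ has compact support, then integrate and sum over $n$. The bound on $\rho_n$ gives absolute convergence. For the limit process $\mathcal X$ we obtain

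$$\sum_n\frac1{n!}\int h^{\otimes n}(y)\,\rho_{n+1}(y_0,y)\,dy=z\,\mathbb E\prod_{x\in\mathcal X}(1+h(x))\,e^{-v(x-y_0)}.$$

This is the Georgii–Nguyen–Zessin equation tested on Laplace functionals, which form a determining class. That equation characterises the Gibbs measures for $(v,z)$ [14]. ∎
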